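\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{table}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf On projective codes with prescribed weights,\\ triple sum sets and strongly walk regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
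{\bf Abstract:}
By a theorem of Delsarte, the weights of a projective two-weight code in characteristic $p$ differ by a power of $p$. For any larger number of non-zero weights, the greatest common divisor of their differences is still a power of $p$. We prove the converse: over every finite field, every finite set $D$ of integers with this property occurs, in the form $w+p^tD$, as the set of non-zero weights of a projective code. This follows from an asymptotic existence theorem in which the frequencies of the weights are prescribed as well.

Kiermaier, Kurz, Sol\'e, Stoll and Wassermann conjectured that the weights of a projective three-weight code belonging to a triple sum set, or equivalently to a strongly $3$-walk regular coset graph, are equally spaced. We disprove this over every finite field. The relative positions of the middle weight between the other two are in fact dense in $[0,1]$.

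\section{Introduction}
\label{sec_introduction}

Projective linear codes with few weights correspond to Cayley graphs with few eigenvalues. The classical instance is Delsarte's correspondence \cite{delsarte} between projective two-weight codes and strongly regular graphs, which is surveyed in \cite{CK}. Van Dam and Omidi \cite{vDO} introduced a wider class of graphs. In a strongly $s$-walk regular graph ($s$-SWRG), the number of walks of length $s$ takes one value on pairs of equal vertices, one on adjacent pairs and one on the remaining pairs. For $s=3$, the related codes have three weights. The related subsets of $\F_q^k$ are the triple sum sets (TSS). These are the sets $\Omega$, invariant under non-zero scalars, for which the number of representations of a non-zero vector as an ordered sum of three elements of $\Omega$ is constant on $\Omega$ and constant off $\Omega$.

\begin{lemma}[Courteau, Wolfmann {\cite[Theorem 2.1]{CW}}; Shi, Sol\'e {\cite[Theorems 2 and 5]{SS}}]
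\label{lem:tss}
Let $C$ be a projective $[n,k]_q$ code with exactly three non-zero weights $w_1<w_2<w_3$. The non-zero multiples of the columns of a generator matrix of $C$ form a TSS if and only if the coset graph of $C^\perp$ is a $3$-SWRG, and this holds if and only if
\begin{equation}
\label{eq:sum}
w_1+w_2+w_3=3n(q-1)/q .
\end{equation}
\end{lemma}

Kiermaier, Kurz, Sol\'e, Stoll and Wassermann \cite{KKSSW} studied the codes satisfying \eqref{eq:sum} for binary lengths below $72$ and ternary lengths up to $39$. Every code they found has $w_2=n(q-1)/q$, so that its weights are equally spaced. They conjectured that this always holds, first for $q=2$ and then for all $q$ \cite[Conjectures 3.3 and 3.4]{KKSSW}. For the coset graph, the conjecture says that the middle one of the three non-principal eigenvalues is $0$.

Behind this lies a more basic question: how can the weights of a projective code be spaced? For two weights, their difference is a power of the characteristic $p$ \cite[Corollary 2]{delsarte}. In general, the greatest common divisor of the differences is a power of $p$, see Lemma~\ref{lem:gcd}. On the side of existence there are many explicit families, for example \cite{CG,DD} and more recently \cite{LDHJP,XT}, in which the spacing is dictated by the underlying geometry or exponential sums. To our knowledge, no construction with prescribed spacing was known, even for three weights.

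The aim of this paper is to answer the question up to scaling by powers of $p$. We show that the condition on the greatest common divisor is the only restriction. For instance, over every finite field there are projective codes whose non-zero weights are exactly $w$, $w+3p^t$ and $w+10p^t$ for suitable $w$ and $t$.

The frequencies can be prescribed too. Let $Z$ be a finite set of at least two rational numbers with $0\in Z$, and let $\mu$ be a positive rational probability distribution on $Z$ with mean $\rho$. For $Q=q^m$ put
\begin{equation}
\label{eq:enumerator}
\begin{gathered}
n_Q=\frac{\rho Q(Q-1)}{q-1},\qquad w(z)=\frac{Q(\rho Q-z)}{q},\\
W_Q(x)=1+(Q-1)x^{w(0)}+Q(Q-1)\sum_{z\in Z}\mu_zx^{w(z)} .
\end{gathered}
\end{equation}
Integrality of the weights, the condition on the greatest common divisor and the first three MacWilliams identities are necessary for the existence of a projective $[n_Q,2m]_q$ code with weight enumerator $W_Q$. Our main result, Theorem~\ref{thm:main}, says that they are sufficient whenever $m$ is sufficiently divisible. As a consequence, the conjectures of \cite{KKSSW} fail over every finite field.

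Our point sets have the form $\{(x,y)\in\F_Q^2 \mid y\ne0,\ F_{j(y)}(x/y)=1\}$, where $j(y)$ is the cyclotomic class of $y$ and the $F_j$ take the values $0$ and $1$. With a single function $F$, this is Dillon's construction from the Desarguesian spread \cite{dillon}. With several functions, the Fourier transform redistributes the Fourier coefficients of the $F_j$ among new functions, whose values determine the weights. Treating each value of $y$ separately goes back to McFarland \cite{mcfarland}, and placing a finite configuration in prescribed cyclotomic classes is Wilson's method \cite{wilson}. Two further steps are needed. We construct $\{0,1\}$-valued and $Z$-valued functions with the same Fourier coefficients. Then we reconcile the different linear dependencies among their frequencies by passing to a finite cover, loosely in the spirit of Leighton's common coverings of graphs \cite{leighton}.

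Section~\ref{sec_preliminaries} collects the necessary conditions and a character sum estimate. The two steps just mentioned occupy Sections~\ref{sec_functions} and~\ref{sec_gluing}. The existence theorem and the converse of Delsarte's theorem are derived in Section~\ref{sec_weights}, and Section~\ref{sec_tss} treats triple sum sets and SWRGs.

\section{Preliminaries}
\label{sec_preliminaries}

Throughout, $q$ is a fixed power of the prime $p$, $R=\Z[1/p]$ and $\omega=\exp(2\pi i/p)$. The trace from a finite field to $\F_p$ is denoted by $\Tr$. We count $1$ as a power of $p$.

\subsection{Weights and eigenvalues}

Let $\Omega\subseteq\F_q^k\setminus\{0\}$ be invariant under $\F_q^*$, and let $n=\#\Omega/(q-1)$. Evaluating the linear forms on $\F_q^k$ at representatives of the $n$ points of $\Omega$ gives a projective code $C$. It has dimension $k$ if and only if $\Omega$ spans $\F_q^k$, and every projective $[n,k]_q$ code arises in this way. The characters of $\F_q^k$ are the maps $\chi=\omega^{\Tr\circ\ell}$, where $\ell$ is a linear form. If the codeword of $\ell$ has weight $w$, then
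\begin{equation}
\label{eq:eigen}
\chi(\Omega):=\sum_{x\in\Omega}\chi(x)=n(q-1)-qw .
\end{equation}
These numbers are the eigenvalues of the Cayley graph of $\Omega$, which for spanning $\Omega$ is the coset graph of $C^\perp$. By orthogonality,
\begin{equation}
\label{eq:moments}
\sum_\chi 1=q^k,\qquad \sum_\chi\chi(\Omega)=0,\qquad \sum_\chi\chi(\Omega)^2=q^k\cdot\#\Omega .
\end{equation}
This is a form of the first three MacWilliams identities.

\subsection{Necessary conditions}

The following standard fact extends Delsarte's restriction to any number of weights.

\begin{lemma}
\label{lem:gcd}
If a projective code over $\F_q$ has at least two non-zero weights, then the greatest common divisor of the differences of these weights is a power of $p$.
\end{lemma}

\begin{proof}
Suppose that a prime $r\ne p$ divides all differences. By \eqref{eq:eigen}, the numbers $\chi(\Omega)$ with $\chi\neq1$ are all congruent to one integer $\theta$ modulo $r$. For $x\ne0$, Fourier inversion gives
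\[
q^k\,1_\Omega(x)=\sum_\chi\chi(\Omega)\overline{\chi(x)}\equiv\#\Omega-\theta\pmod{r\Z[\omega]} .
\]
So $1_\Omega$ is constant on the non-zero vectors. The code is then a simplex code, which has only one non-zero weight.
\end{proof}

\begin{definition}
\label{def:admissible}
Let $Z$ be a finite set of rational numbers with $0\in Z$ and $\#Z\ge2$. Let $\mu=(\mu_z)_{z\in Z}$ consist of positive rational numbers with sum $1$, and put $\rho=\sum_z\mu_zz$. We call $(Z,\mu)$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $Z\subseteq R$ and $\rho\in R$,
\item $Z$ generates the unit ideal of $R$, and
\item $\sum_z\mu_zz^2=\rho$.
\end{enumerate}
\end{definition}

For an admissible pair, $\mu$ has the positive variance $\rho(1-\rho)$. Hence $0<\rho<1$ and $\min Z<\rho<\max Z$.

\subsection{Linear maps into finite fields}

All multiplicative characters, including the trivial one, are given the value $0$ at $0$. We use Weil's bound in the form \cite[Theorem 5.41]{LN}. It says that if $\eta$ is a character of $\F_Q^*$ of order $L>1$, and $P\in\F_Q[t]$ has at most $r$ distinct roots and is not a constant multiple of an $L$-th power, then $|\sum_t\eta(P(t))|\le(r-1)\sqrt Q$.

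\begin{lemma}
\label{lem:weil}
Let $u_1,\dots,u_r$ be non-zero, pairwise linearly independent vectors in an $\F_p$-vector space $U$ of dimension $d$, and let $Q$ be a power of $p$. If $\eta_1,\dots,\eta_r$ are characters of $\F_Q^*$, not all trivial, then
\[
\Bigl|\sum_\lambda\prod_{i=1}^r\eta_i(\lambda(u_i))\Bigr|\le 2r\,Q^{d-1/2},
\]
where $\lambda$ runs over the $\F_p$-linear maps $U\to\F_Q$.
\end{lemma}

\begin{proof}
We may assume that $\eta_1$ is non-trivial. Write $\eta_i=\eta^{c_i}$, where $\eta$ has order $Q-1$ and $1\le c_i\le Q-1$, so that $c_1<Q-1$. Choose a linear form $\ell:U\to\F_p$ with $\ell(u_1)=1$. Each $\lambda$ is uniquely of the form $\lambda_0+t\ell$ with $t\in\F_Q$ and $\lambda_0(u_1)=0$.

If $\lambda_0(u_i)\ne0$ for all $i\ge2$, then $0$ is a root of multiplicity exactly $c_1$ of the polynomial $\prod_i(\lambda_0(u_i)+t\ell(u_i))^{c_i}$. By Weil's bound, the sum over $t$ has absolute value at most $(r-1)\sqrt Q$. There are at most $Q^{d-1}$ such maps $\lambda_0$. There are at most $(r-1)Q^{d-2}$ others, and each of them contributes at most $Q$.
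\end{proof}

\begin{corollary}
\label{cor:cyclotomy}
Fix $U$, $u_1,\dots,u_r$ as above and an integer $e\ge1$. Let $Q\equiv1\pmod e$ be a sufficiently large power of $p$, and let $\ind:\F_Q^*\to\Z/e\Z$ be a surjective homomorphism. Then for all $c_1,\dots,c_r\in\Z/e\Z$ there is an injective $\F_p$-linear map $\lambda:U\to\F_Q$ with $\ind\lambda(u_i)=c_i$ for all $i$.
\end{corollary}

\begin{proof}
Express the $r$ conditions by the characters of order dividing $e$. By Lemma~\ref{lem:weil}, at least $e^{-r}(Q^d-rQ^{d-1})-2rQ^{d-1/2}$ linear maps satisfy them. At most $p^dQ^{d-1}$ linear maps fail to be injective.
\end{proof}

\section{Functions with the same Fourier components}
\label{sec_functions}

In this section a \emph{function} is a map $f:V\to R$, where $V$ is a finite $\F_p$-vector space which may depend on $f$. Its distribution, its mean $\bar f$ and its variance refer to the uniform measure on $V$.

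Choose a non-zero linear form $\alpha$ in each one-dimensional subspace of $V^*$. Grouping the Fourier expansion of $f$ by these subspaces gives a unique orthogonal decomposition
\[
f=\bar f+\sum_\alpha h_\alpha\circ\alpha ,
\]
where each $h_\alpha:\F_p\to R$ has mean $0$. Explicitly, $h_\alpha(t)$ is the mean of $f-\bar f$ on the hyperplane $\alpha=t$. The non-zero $h_\alpha$ are the \emph{components} of $f$, and $\cS(f)$ is the multiset of components. Rescaling $\alpha$ replaces $h(t)$ by $h(bt)$ with $b\in\F_p^*$, and in multisets we identify these two functions. Unions of multisets are taken with multiplicities. For $p=2$, a component is simply a non-zero Walsh coefficient at a non-zero frequency.

Let $h:\F_p\to R$ be non-zero with mean $0$, and write $h^c(t)=h(t+c)$ for $c\in\F_p$.
\begin{enumerate}[(i)]
\item The \emph{type} of $h$ is the set of all functions $p^ah(bt+c)$ with $a\in\Z$, $b\in\F_p^*$ and $c\in\F_p$.
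\item For a type $\tau$, the \emph{energy} $E_\tau(f)$ is the sum of the variances of the components of $f$ of type $\tau$. The vector $E(f)=(E_\tau(f))_\tau$ has non-negative rational entries, whose sum is the variance of $f$.
\item A multiset is \emph{balanced} if it is a union of multisets of the form $\{\!\!\{h^c\mid c\in\F_p\}\!\!\}$.
\end{enumerate}

\subsection{Two operations on functions}

The first operation is the usual concatenation, see \cite{carlet}, applied to functions in disjoint sets of variables.

\begin{lemma}
\label{lem:concat}
Let $f_u:V_u\to R$ be functions indexed by $u\in\F_p^d$, and put $M(u)=\bar f_u$. Define their \emph{concatenation} $f$ on $\F_p^d\times\prod_vV_v$ by $f(u,(x_v)_v)=f_u(x_u)$. Then the distribution of $f$ is the average of the distributions of the $f_u$, and
\[
E(f)=E(M)+p^{-d}\sum_uE(f_u).
\]
The multiset $\cS(f)$ consists of $\cS(M)$, of $p^d$ copies of $p^{-d}h$ for each $h\in\cS(f_0)$, and of a balanced multiset.
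\end{lemma}

\begin{proof}
We have $f=M(u)+\sum_v1_{u=v}\cdot(f_v(x_v)-\bar f_v)$. If $h\circ\alpha$ is a term in the decomposition of $f_v$, then, since $h$ has mean $0$,
\[
1_{u=v}\cdot h(\alpha(x_v))=p^{-d}\sum_{a\in\F_p^d}h\bigl(\alpha(x_v)+a\cdot u-a\cdot v\bigr).
\]
The linear forms $\alpha(x_v)+a\cdot u$ arising in this way are pairwise linearly independent, and none of them is a form in $u$ alone. So $h$ gives rise to the $p^d$ components $p^{-d}h^{-a\cdot v}$. These are equal if $v=0$, and they form a balanced multiset otherwise. All claims follow.
\end{proof}

The second operation changes the sizes of the components independently of each other.

\begin{lemma}
\label{lem:spread}
Let $h_1,\dots,h_r$ be the components of $f$, let $l_1,\dots,l_r$ be non-negative integers, and let $T\ge\sum_sl_s$ be an integer. Then there is a function $\tilde f$ with the same distribution as $f$ such that $\cS(\tilde f)$ arises from $\cS(f)$ by replacing each $h_s$ with
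\begin{equation}
\label{eq:spread}
\{\!\!\{p^{-k}h_s^{-a\cdot b}\mid a,b\in\F_p^k\}\!\!\},\qquad k=T-l_s .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\bar f+\sum_sh_s\circ\alpha_s$ on $V$. Let $B_0:\F_p\times V\to V$ be scalar multiplication, and let $B_s$ be its restriction to $\F_p\times\ker\alpha_s$. The bilinear form $\alpha_s\circ B_j$ has rank $0$ if $j=s$ and rank $1$ otherwise. Let $B(y,y')$ be the sum, in disjoint sets of variables, of $l_s$ copies of $B_s$ for each $s\geq1$ and of $T-\sum_sl_s$ copies of $B_0$. Then $\alpha_s\circ B$ has rank $T-l_s$. Put
\[
\tilde f(x,y,y')=f(x+B(y,y')).
\]
For fixed $y,y'$ this is a translate of $f$, so the distribution is unchanged.

In suitable coordinates, $\alpha_s\circ B=v\cdot v'$, where $v$ consists of $k=T-l_s$ coordinates of $y$ and $v'$ of $k$ coordinates of $y'$. We have
\[
h_s(\alpha_s(x)+v\cdot v')=p^{-k}\sum_{a,b\in\F_p^k}h_s\bigl(\alpha_s(x)+a\cdot v+b\cdot v'-a\cdot b\bigr).
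\]
Indeed, the argument on the right equals $\alpha_s(x)+v\cdot v'-(a-v')\cdot(b-v)$, so the sum over $b$ vanishes unless $a=v'$. The linear forms $\alpha_s(x)+a\cdot v+b\cdot v'$, for all $s$, $a$ and $b$, are pairwise linearly independent. This gives the stated components.
\end{proof}

The multiset \eqref{eq:spread} does not change if $h_s(t)$ is replaced by $h_s(ct)$ with $c\in\F_p^*$, as one sees by rescaling $a$. Note also that $E(\tilde f)=E(f)$.

\subsection{Functions with prescribed values}

For $1\le j\le p-1$, let $\kappa_j=1_{\{0,\dots,j-1\}}-j/p$, a function on $\F_p$ with mean $0$. Let $\cJ$ be the set of types of the $\kappa_j$. The next lemma shows that almost all the energy of a $\{0,1\}$-valued function can be placed in any given type.

\begin{lemma}
\label{lem:boolean}
Let $y\in R\cap[0,1]$.
\begin{enumerate}[(a)]
\item There is a $\{0,1\}$-valued function with mean $y$ all of whose components have types in $\cJ$.
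\item For every type $\tau$ and every $\varepsilon>0$, there is a $\{0,1\}$-valued function $f$ with mean $y$ such that all components have types in $\cJ\cup\{\tau\}$ and $\sum_{\tau'\ne\tau}E_{\tau'}(f)\le2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the denominator of $y$. For $y\in\{0,1\}$ take a constant. Otherwise $y=(a+j/p)p^{-b}$ with integers $b\ge0$, $0\le a<p^b$ and $1\le j\le p-1$. For $u\in\F_p$, the number $y+p^{-b}\kappa_j(u)$ is $ap^{-b}$ or $(a+1)p^{-b}$. Concatenate functions with these means, which exist by induction, and apply Lemma~\ref{lem:concat}.

(b) Choose $h$ of type $\tau$ with $\max|h|\le\varepsilon$. We define functions $f_{y,k}$ of mean $y$, for all $y\in R\cap[0,1]$ and $k\ge0$. If $k=0$ or $y\notin[\varepsilon,1-\varepsilon]$, take a function from (a). Otherwise let $f_{y,k}$ be the concatenation of the functions $f_{y+h(u),k-1}$ with $u\in\F_p$. By Lemma~\ref{lem:concat}, all types lie in $\cJ\cup\{\tau\}$.

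Consider the random walk $y_0=y,y_1,\dots$ which takes independent steps $h(u)$, with $u$ uniform in $\F_p$, and stops on leaving $[\varepsilon,1-\varepsilon]$. It stays in $[0,1]$. Let $\pi_k$ be the probability that $y_k\in[\varepsilon,1-\varepsilon]$. A $\{0,1\}$-valued function of mean $y'$ has variance $y'(1-y')$. Therefore Lemma~\ref{lem:concat} and induction on $k$ give
\[
\sum_{\tau'\ne\tau}E_{\tau'}(f_{y,k})\le\mathbb E\,[y_k(1-y_k)]\le\varepsilon+\pi_k .
\]
The steps are orthogonal and the $\pi_k$ are non-increasing, so
\[
1\ge\operatorname{Var}(y_k)=(\pi_0+\dots+\pi_{k-1})\operatorname{Var}(h)\ge k\pi_k\operatorname{Var}(h).
\]
Hence $\pi_k\le\varepsilon$ for large $k$.
\end{proof}

By a \emph{list} we mean a non-empty finite sequence of functions, with repetitions allowed.

\begin{lemma}
\label{lem:Zvalued}
Let $(Z,\mu)$ be admissible.
\begin{enumerate}[(a)]
\item For every $y\in R$ with $\min Z<y<\max Z$, there is a $Z$-valued function with mean $y$.
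\item Every list of $Z$-valued functions with mean $\rho$ can be extended to such a list whose average distribution is $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_y=\{\nu\in\R^Z\mid\sum_z\nu_z=1,\ \sum_z\nu_zz=y\}$. As $Z$ generates the unit ideal, the second equation has a solution over $R$. The first can then be satisfied by adjusting $\nu_0$. The direction space of $H_y$ has a basis of integral vectors and $R$ is dense in $\R$, so $H_y\cap R^Z$ is dense in $H_y$. The points with positive entries form a non-empty open subset of $H_y$. Each positive point of $H_y\cap R^Z$ is the distribution of a function on some $\F_p^d$. This proves (a).

For (b), let $\nu$ be the average distribution of the given list. For small rational $\delta>0$, the vector $\mu'=(\mu-\delta\nu)/(1-\delta)$ is a positive rational point of $H_\rho$. It lies in a simplex whose vertices are positive points of $H_\rho\cap R^Z$, and its barycentric coordinates are rational. Clearing denominators in $\mu=\delta\nu+(1-\delta)\mu'$ gives the required list.
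\end{proof}

\subsection{Matching the components}

\begin{theorem}
\label{thm:matching}
Let $(Z,\mu)$ be admissible. Then there are an integer $N$ not divisible by $p$, $\{0,1\}$-valued functions $f_1,\dots,f_N$ and $Z$-valued functions $g_1,\dots,g_N$, all with mean $\rho$, such that the average distribution of the $g_i$ is $\mu$ and
\begin{equation}
\label{eq:matching}
\bigcup_{j=1}^N\cS(f_j)=\bigcup_{i=1}^N\cS(g_i).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: two functions which agree up to balanced multisets.}
Define $M$ on $\F_p^d$ by $M(0)=0$, by $M(u)=\rho(1+p^{1-d})$ if $u_1=1$, and by $M(u)=\rho$ otherwise. Its mean is $\rho$. Take $d$ so large that $\rho(1+p^{1-d})<\min\{1,\max Z\}$.

Let $f^\circ$ be a concatenation of $\{0,1\}$-valued functions with the means $M(u)$, taken from Lemma~\ref{lem:boolean}(a). Let $g^\circ$ be a concatenation of $Z$-valued functions with the same means, taken from Lemma~\ref{lem:Zvalued}(a) for $u\neq0$. In both cases we use the constant function $0$ at $u=0$, which is possible because $0\in Z$. By Lemma~\ref{lem:concat}, each of $\cS(f^\circ)$ and $\cS(g^\circ)$ is the union of $\cS(M)$ and a balanced multiset. Every type occurring in $f^\circ$ lies in $\cJ$ or occurs in $g^\circ$.

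\emph{Step 2: matching the energies.}
For $1\le j\le p-1$ and large $b$, concatenate $Z$-valued functions with the means $\rho+p^{-b}\kappa_j(u)$, $u\in\F_p$. The result has mean $\rho$ and a component of the type of $\kappa_j$. By Lemma~\ref{lem:Zvalued}(b), there is a list $\mathcal G$ of $Z$-valued functions with mean $\rho$ and average distribution $\mu$ which contains these $p-1$ functions and $g^\circ$.

Let $E^*$ be the average energy vector of $\mathcal G$ and let $\cT$ be its support. Then $\cT$ contains $\cJ$ and all types occurring in $f^\circ$. By Definition~\ref{def:admissible}(iii), $E^*$ lies in the relative interior of the simplex
\[
\Delta=\Bigl\{E\in\R_{\ge0}^{\cT}\Bigm|\sum_\tau E_\tau=\rho(1-\rho)\Bigr\}.
\]
Also $E(f^\circ)\in\Delta$. For small rational $\delta>0$, the rational point $E'=(E^*-\delta E(f^\circ))/(1-\delta)$ is still in the relative interior. By Lemma~\ref{lem:boolean}(b), each vertex of $\Delta$ is approximated arbitrarily well by points $E(f)\in\Delta$, where $f$ is $\{0,1\}$-valued with mean $\rho$. Sufficiently good approximations span a simplex which contains $E'$, with rational barycentric coordinates. So there is a list $\mathcal F$ of $\{0,1\}$-valued functions with mean $\rho$ which contains $f^\circ$ and has the average energy vector $E^*$.

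\emph{Step 3: removing the factor $p$ from the length of the lists.}
By repeating the lists, we may assume that both have the length $Np^a$ with $p\nmid N$. Repeating both a further $p^b$ times does not change $N$. So we may also assume that $f^\circ$ occurs at least $N$ times in $\mathcal F$, and $g^\circ$ at least $N$ times in $\mathcal G$.

Split each list into $N$ sublists indexed by $\F_p^a$, with $f^\circ$ or $g^\circ$, respectively, in position $0$. Concatenate each sublist. This gives functions $f_1,\dots,f_N$ and $g_1,\dots,g_N$ with the required values, means and average distribution. All concatenated functions have the same mean, so Lemma~\ref{lem:concat} shows that $\sum_jE(f_j)=NE^*=\sum_iE(g_i)$ and
\[
\bigcup_j\cS(f_j)=\mathcal C\cup\mathcal B,\qquad \bigcup_i\cS(g_i)=\mathcal C\cup\mathcal B' .
\]
Here $\mathcal C$ consists of $Np^a$ copies of $p^{-a}h$ for each $h\in\cS(M)$, and $\mathcal B$ and $\mathcal B'$ are balanced. In particular, $\mathcal B$ and $\mathcal B'$ have the same energy in each type.

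\emph{Step 4: equalizing the sizes.}
For each $\tau\in\cT$, choose $h_\tau$ of type $\tau$ whose variance is at least that of every component of type $\tau$ of the $f_j$ and $g_i$. Each such component is then, up to our identification, of the form $p^{-l}h_\tau^c$. The integer $l\ge0$ is determined by its variance. Apply Lemma~\ref{lem:spread} to all $2N$ functions, with these numbers $l$ and one common large $T$.

The distributions and energies are unchanged. The two copies of $\mathcal C$ are replaced by the same multiset. By \eqref{eq:spread}, the part of type $\tau$ of $\mathcal B$ is replaced by a number of copies of $\{\!\!\{p^{-T}h_\tau^c\mid c\in\F_p\}\!\!\}$, and so is that of $\mathcal B'$. The two numbers are equal because the energies are equal. Hence the new functions satisfy \eqref{eq:matching}.
\end{proof}

\section{From functions to point sets}
\label{sec_gluing}

Equation~\eqref{eq:matching} pairs the components of the $f_j$ with those of the $g_i$. It says nothing about the linear dependencies among the corresponding linear forms, which will be different on the two sides. The following lemma lets us realize both systems of dependencies at once.

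\begin{lemma}
\label{lem:algebra}
Let $(\alpha_s)_{s\in S}$ be finitely many non-zero, pairwise linearly independent vectors in a finite $\F_p$-vector space $U$. Let $K$ be a sufficiently large finite field of characteristic $p$, and put $L=\#K-1$. Then there are a finite commutative $\F_p$-algebra $A$ and an injective linear map $\iota:U\to A$ with the following properties. The elements $a_s=\iota(\alpha_s)$ satisfy $a_s^L=1$, and the monomials
\[
a^\gamma=\prod_{s\in S}a_s^{\gamma_s},\qquad\gamma\in(\Z/L\Z)^S,
\]
are pairwise linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
Let $d=\dim U$ and $r=\#S$. Let $\Lambda$ be the set of linear maps $\lambda:U\to K$ with $\lambda(\alpha_s)\ne0$ for all $s$. Put $A=K^\Lambda$, with componentwise operations, and $\iota(\alpha)=(\lambda(\alpha))_{\lambda\in\Lambda}$. Then $a_s^L=1$. If $\#K\ge\#U$, then $\Lambda$ contains an injective map, so $\iota$ is injective.

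If two distinct exponents give proportional monomials, then for some $\gamma\ne0$ the product $\prod_s\lambda(\alpha_s)^{\gamma_s}$ is constant on $\Lambda$. Let $\eta$ be a character of $K^*$ of order $L$. For the characters $\eta^{\gamma_s}$, the sum in Lemma~\ref{lem:weil} then has absolute value $\#\Lambda\ge(\#K)^d-r(\#K)^{d-1}$. This contradicts that lemma when $K$ is large.
\end{proof}

\begin{theorem}
\label{thm:gluing}
Let $(Z,\mu)$ be admissible. There is an integer $m_0\geq1$ such that for every positive multiple $m$ of $m_0$ and $Q=q^m$, there is an $\F_q^*$-invariant set $\Omega\subseteq\F_Q^2\setminus\{0\}$ of size $\rho Q(Q-1)$ with the following property. The multiset of the values $\chi(\Omega)$, over the non-trivial characters $\chi$ of $\F_Q^2$, consists of $Q-1$ copies of $-\rho Q$ and, for each $z\in Z$, of $\mu_zQ(Q-1)$ copies of $Q(z-\rho)$.
\end{theorem}

\begin{proof}
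Take the functions of Theorem~\ref{thm:matching}, and index the multiset \eqref{eq:matching} by a set $S$. There are maps $j,i:S\to\{1,\dots,N\}$ such that
\[
f_j=\rho+\sum_{s:\,j(s)=j}h_s\circ\alpha_s,\qquad g_i=\rho+\sum_{s:\,i(s)=i}h_s\circ\beta_s .
\]
Here the linear forms have been scaled so that the same $h_s$ appears in both sums. Regard the $\alpha_s$ as vectors in the direct sum $U$ of the duals of the domains of the $f_j$. In the same way, regard the $\beta_s$ as vectors in a space $U'$. The $\alpha_s$ are pairwise linearly independent, and so are the $\beta_s$.

\emph{Step 1: a finite cover.}
Apply Lemma~\ref{lem:algebra} to both families with the same field $K$. This gives $a_s=\iota(\alpha_s)\in A$ and $b_s=\iota'(\beta_s)\in A'$. Let $\Gamma=(\Z/L\Z)^S$, with unit vectors $\delta_s$.

We form a bipartite multigraph whose left and right vertex sets are two copies of $\{1,\dots,N\}\times\Gamma$. Each side has $e=N\cdot\#\Gamma$ vertices, and $p\nmid e$. For each $\sigma=(s,\gamma)\in S\times\Gamma$ there is an edge from the left vertex $J(\sigma)=(j(s),\gamma)$ to the right vertex $I(\sigma)=(i(s),\gamma+\delta_s)$. This edge carries the function $h_\sigma=h_s$ and the label
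\[
\xi_\sigma=a^{\gamma+\delta_s}\otimes b^{-\gamma}\in X:=A\otimes_{\F_p}A' .
\]
The labels have three properties.
\begin{enumerate}[(a)]
\item They are non-zero and pairwise linearly independent. Indeed, proportional non-zero pure tensors have proportional factors. By Lemma~\ref{lem:algebra}, the factors determine $\gamma$ and $\gamma+\delta_s$, and hence $\sigma$.
\item The labels at the left vertex $(j,\gamma)$ are the images of the $\alpha_s$ with $j(s)=j$ under the injective linear map $\alpha\mapsto a^\gamma\iota(\alpha)\otimes b^{-\gamma}$.
\item The labels at the right vertex $(i,\gamma')$ are the images of the $\beta_s$ with $i(s)=i$ under the injective linear map $\beta\mapsto a^{\gamma'}\otimes b^{-\gamma'}\iota'(\beta)$. This holds because the edges at this vertex are the pairs $(s,\gamma'-\delta_s)$ with $i(s)=i$.
\end{enumerate}

\emph{Step 2: embedding into a field.}
Identify each of the two vertex sets with $\Z/e\Z$ in an arbitrary way. Since $q$ is coprime to $e(q-1)$, we can choose $m_0$ with $q^{m_0}\equiv1\pmod{e(q-1)}$, and we can choose it as large as we like. Let $m$ be a positive multiple of $m_0$, let $Q=q^m$, and let $\ind:\F_Q^*\to\Z/e\Z$ be a surjective homomorphism. As $e$ divides $(Q-1)/(q-1)$, the map $\ind$ vanishes on $\F_q^*$. By (a) and Corollary~\ref{cor:cyclotomy}, we may identify $X$ with an $\F_p$-subspace of $\F_Q$ in such a way that
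\begin{equation}
\label{eq:index}
\ind\xi_\sigma=J(\sigma)+I(\sigma)\qquad\text{for all edges }\sigma .
\end{equation}
For $J,I\in\Z/e\Z$ and $t\in\F_Q$ put
\[
F_J(t)=\rho+\sum_{\sigma:\,J(\sigma)=J}h_\sigma(\Tr(\xi_\sigma t)),\qquad
G_I(t)=\rho+\sum_{\sigma:\,I(\sigma)=I}h_\sigma(\Tr(\xi_\sigma t)).
\]
The transpose of an injective linear map is surjective. So by (b), each $F_J$ is the composition of some $f_j$ with a surjective linear map. In particular, it is $\{0,1\}$-valued with mean $\rho$. In the same way, (c) shows that the function $G_I$ at the right vertex $(i,\gamma')$ has the distribution of $g_i$. Therefore the average distribution of the $G_I$ is $\mu$.

\emph{Step 3: the point set.}
Let
\[
\Omega=\{(x,y)\in\F_Q\times\F_Q^*\mid F_{\ind y}(x/y)=1\}.
\]
This set is invariant under $\F_q^*$ and has $\rho Q(Q-1)$ elements. The characters of $\F_Q^2$ are the maps $\chi_{u,v}(x,y)=\omega^{\Tr(vy-ux)}$ with $u,v\in\F_Q$. Substituting $x=ty$ gives
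\begin{equation}
\label{eq:charsum}
\chi_{u,v}(\Omega)=\sum_{y\ne0}\omega^{\Tr(vy)}\sum_{t\in\F_Q}F_{\ind y}(t)\,\omega^{-\Tr(uyt)} .
\end{equation}
If $u=0$ and $v\ne0$, the inner sum is $\rho Q$, so $\chi_{0,v}(\Omega)=-\rho Q$.

Now let $u\ne0$, and write $h_\sigma(t)=\sum_{c\in\F_p^*}\hat h_\sigma(c)\omega^{ct}$ for $t\in\F_p$. The constant term $\rho$ of $F_{\ind y}$ contributes nothing to \eqref{eq:charsum}. A pair $(\sigma,c)$ contributes only for $y=c\,\xi_\sigma/u$, and only if this $y$ satisfies $\ind y=J(\sigma)$. By \eqref{eq:index}, the latter condition is equivalent to $I(\sigma)=\ind u$. Hence
\[
\chi_{u,v}(\Omega)=Q\sum_{\sigma:\,I(\sigma)=\ind u}\ \sum_{c\in\F_p^*}\hat h_\sigma(c)\,\omega^{c\Tr(\xi_\sigma v/u)}=Q\bigl(G_{\ind u}(v/u)-\rho\bigr).
\]
As $(u,v)$ runs over $\F_Q^*\times\F_Q$, the pair $(\ind u,v/u)$ is uniformly distributed on $\Z/e\Z\times\F_Q$. So the value $Q(z-\rho)$ is taken exactly $\mu_zQ(Q-1)$ times.
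\end{proof}

\section{Projective codes with prescribed weights}
\label{sec_weights}

We can now decide which of the weight enumerators \eqref{eq:enumerator} belong to infinite families of codes.

\begin{theorem}
\label{thm:main}
Let $Z$, $\mu$ and $\rho$ be as in the first two sentences of Definition~\ref{def:admissible}, and use the notation \eqref{eq:enumerator}. The following are equivalent.
\begin{enumerate}[(a)]
\item The pair $(Z,\mu)$ is admissible.
\item For some $m\ge1$, there is a projective $[n_Q,2m]_q$ code with weight enumerator $W_Q$.
\item There is an integer $m_0\geq1$ such that such a code exists for every positive multiple $m$ of $m_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and take $\Omega$ from Theorem~\ref{thm:gluing}, with $m_0$ so large that $\rho Q>\max Z$. By \eqref{eq:eigen}, the value $Q(z-\rho)$ corresponds to the weight $w(z)$, which is positive. So no non-zero linear form vanishes on $\Omega$, and the code has dimension $2m$ and weight enumerator $W_Q$. This proves (c), which implies (b).

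Assume (b). The weights $w(z)$ are integers and $0\in Z$, so $\rho\in R$ and $Z\subseteq R$. Lemma~\ref{lem:gcd} shows that $Z$ generates the unit ideal. The last equation in \eqref{eq:moments} reads
\[
\rho^2Q^2(Q-1)^2+\rho^2Q^2(Q-1)+Q^3(Q-1)\sum_z\mu_z(z-\rho)^2=\rho Q^3(Q-1).
\]
It simplifies to $\sum_z\mu_zz^2=\rho$.
\end{proof}

The announced converse of Delsarte's theorem follows.

\begin{theorem}
\label{thm:converse}
Let $D$ be a finite set of at least two integers. There is a projective code over $\F_q$ whose set of non-zero weights is $w+p^tD$, for some integers $w$ and $t\ge0$, if and only if the greatest common divisor of the differences of the elements of $D$ is a power of $p$. In that case there are such codes of arbitrarily large dimension.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:gcd}. Suppose that it holds. We look for an admissible pair with $Z=p^{-b}(d_0-D)$, where $d_0\in D$ and $b\ge0$. Such a set $Z$ contains $0$, lies in $R$ and generates the unit ideal. For large $Q$, the weights $w(z)$ form a translate of $p^tD$ by an integer, with $p^t=Q/(qp^b)$. So it suffices to find $d_0$, $b$ and $\mu$.

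If $\#D=2$, we can arrange $Z=\{0,1\}$, and we take $\mu_1=1/p$. Otherwise choose $d_0$ strictly between $\min D$ and $\max D$, and choose $b$ so that $\max Z<1$. Then $z(z-1)$ takes both signs on $Z$. Hence the positive vectors form a non-empty open subset $O$ of the affine space
\[
\Bigl\{\mu\in\R^Z\Bigm|\sum_z\mu_z=1,\ \sum_z\mu_zz(z-1)=0\Bigr\}.
\]
As $\#Z\ge3$, the functions $1$, $z$ and $z(z-1)$ are linearly independent on $Z$. So $\sum_z\mu_zz$ is not constant on $O$, and it takes some value $\rho\in R$ there. The affine subspace on which it equals $\rho$ is defined over the rationals and meets $O$. It therefore contains a rational point $\mu\in O$, and $(Z,\mu)$ is admissible.
\end{proof}

\section{Projective three-weight codes satisfying $\mathbf{w_1+w_2+w_3=3n(q-1)/q}$}
\label{sec_tss}

By \eqref{eq:eigen}, condition \eqref{eq:sum} says that the three non-principal eigenvalues $\theta_1>\theta_2>\theta_3$ of the coset graph have sum $0$. The conjectures of \cite{KKSSW} assert that then $\theta_2=0$, or equivalently that $(w_3-w_2)/(w_3-w_1)=1/2$.

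\begin{lemma}
\label{lem:triples}
Let $P$ be a power of $p$, and let $a,b$ be coprime integers with
\[
0<b<P<a,\qquad (a+b)/3\in R,\qquad 3ab>(a+b)(a+b-P).
\]
Then there are infinitely many projective three-weight codes over $\F_q$ which satisfy \eqref{eq:sum} and
\[
\frac{w_3-w_2}{w_3-w_1}=\frac ba,\qquad(\theta_1:\theta_2:\theta_3)=(2a-b:2b-a:-a-b).
\]
\end{lemma}

\begin{proof}
Let $z_1=a/P$, $z_2=b/P$, $Z=\{z_1,z_2,0\}$ and $\rho=(z_1+z_2)/3\in R$. Put
\[
\mu_{z_1}=\frac{\rho(1-z_2)}{z_1(z_1-z_2)},\qquad
\mu_{z_2}=\frac{\rho(z_1-1)}{z_2(z_1-z_2)},\qquad
\mu_0=1-\frac{\rho(z_1+z_2-1)}{z_1z_2}.
\]
These numbers are positive by the assumed inequalities. Direct substitution gives $\sum_z\mu_z=1$ and $\sum_z\mu_zz=\sum_z\mu_zz^2=\rho$. As $a$ and $b$ are coprime, $(Z,\mu)$ is admissible. The codes from Theorem~\ref{thm:main} have the non-principal eigenvalues $Q(z_1-\rho)$, $Q(z_2-\rho)$ and $-Q\rho$. These have sum $0$ and the stated ratios.
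\end{proof}

\begin{theorem}
\label{thm:dense}
For every prime power $q$, the ratios $(w_3-w_2)/(w_3-w_1)$ of the projective three-weight codes over $\F_q$ satisfying \eqref{eq:sum} are dense in $[0,1]$. In particular, over every finite field there are infinitely many triple sum sets, and $3$-SWRGs which are coset graphs of duals of projective three-weight codes, with $w_2\ne n(q-1)/q$. Conjectures 3.3 and 3.4 of \cite{KKSSW} are false.
\end{theorem}

\begin{proof}
Fix $r\in(0,1)$, and let $P$ tend to infinity through powers of $p$. Let $a$ be the least prime larger than $P$, so that $a/P\to1$ by the prime number theorem. Choose $b\equiv-a\pmod3$ with $|b-ra|\le3$. For large $P$ we have $0<b<P$, so $a$ and $b$ are coprime. Moreover,
\[
\frac{3ab-(a+b)(a+b-P)}{P^2}\longrightarrow 3r-(1+r)r>0 .
\]
So Lemma~\ref{lem:triples} applies for large $P$, and $b/a\to r$. The remaining claims follow from Lemma~\ref{lem:tss}.
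\end{proof}

Some instances of Lemma~\ref{lem:triples} are listed in Table~\ref{table:examples}. Each row applies to all fields of the given characteristic.

\begin{table}[ht]
\caption{Parameters of infinite families of triple sum sets with $\theta_2\ne0$}
\label{table:examples}
\[
\begin{array}{rrrrccc}
p&P&a&b&(\theta_1:\theta_2:\theta_3)&\rho&(\mu_{z_1},\mu_{z_2},\mu_0)\\
\hline
2&4&5&1&(3:-1:-2)&1/2&(3/10,\ 1/2,\ 1/5)\\
2&8&11&7&(5:1:-6)&3/4&(3/22,\ 9/14,\ 17/77)\\
3&3&4&1&(7:-2:-5)&5/9&(5/18,\ 5/9,\ 1/6)\\
5&5&7&2&(4:-1:-3)&3/5&(9/35,\ 3/5,\ 1/7)
\end{array}
\]
\end{table}

\begin{remark}
For $q=2$, the first row gives projective $[Q(Q-1)/2,\,2m]_2$ codes with the weights
\[
\frac{Q^2}{4}-\frac{5Q}{8},\qquad\frac{Q^2}{4}-\frac{Q}{8},\qquad\frac{Q^2}{4}
\]
for all sufficiently divisible $m$. At $Q=16$, the formulas yield the length $120$, the weights $(54,62,64)$ and the frequencies $(72,120,63)$. This is one of the potential counterexamples in \cite[Table 3.2]{KKSSW}. The number $m_0$ produced by our proof is very large, so we make no existence claim for this small member of the family.
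\end{remark}

Theorem~\ref{thm:converse} determines all patterns of differences, but the assumption $0\in Z$ in Theorem~\ref{thm:main} ties the length of the code to one of its weights. For this reason, Theorem~\ref{thm:dense} realizes a dense set of rational points on the line $\theta_1+\theta_2+\theta_3=0$, and we do not know whether every point allowed by Lemma~\ref{lem:gcd} occurs. Our results also leave open the Diophantine conjecture for $s$-SWRGs with $s\ge5$ in \cite[Section 4]{KKSSW}. Finally, it would be interesting to know the smallest length of a code with \eqref{eq:sum} and $\theta_2\ne0$.

\end{document}
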